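\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{longtable}

\makeatletter\@addtoreset{equation}{section}\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\nn}{\texttt{N}}
\newcommand{\ty}[3]{$\frac{1}{#1}(1,#2,#3)$}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Involutions of weighted Fano threefolds via B\'ezout's theorem}
\author{Claude}
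\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of I.\,Cheltsov and J.\,Park that
determines the relations among the birational involutions of a general
member of each of the 95 families of weighted Fano 3-fold hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction.}
\label{section:introduction}

A minimal smooth cubic surface over a perfect field may have many birational
involutions. For instance, the projection from a rational point has degree
two, and one can exchange its sheets. Yu.\,Manin found generators and
relations for the group of birational automorphisms of such a surface (see
\cite{Ma}). The typical relation is seen on a plane section. The involutions
attached to three collinear points act on this cubic curve as reflections, so
their product is again an involution.

In dimension three a similar role is played by the quasismooth hypersurfaces
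$$
X\subset\PP(1,a_2,a_3,a_4,a_5),\qquad a_2\leqslant\cdots\leqslant a_5,
$$
of degree $d=a_2+a_3+a_4+a_5$ with terminal singularities. They form 95
families (see \cite{IF} and \cite{JK}). We work over $\CC$. From now on $X$
is a general member of the family with number $\nn$ in the standard list,
which is reproduced in \cite{CP}.

A.\,Corti, A.\,Pukhlikov, and M.\,Reid constructed birational involutions
$\tau_1,\ldots,\tau_\ell$ of $X$ that generate $\Bir(X)$ together with
$\Aut(X)$ (see \cite{CPR}). Let $\Gamma_X$ be the group generated by these
involutions. Put
\begin{align*}
\mathbf{F}^{\ell}&=\langle\tau_1,\ldots,\tau_\ell\mid
\tau_1^2=\cdots=\tau_\ell^2=1\rangle,\\
\hat{\mathbf{F}}^{3}&=\langle\tau_1,\tau_2,\tau_3\mid
\tau_1^2=\tau_2^2=\tau_3^2=(\tau_1\tau_2\tau_3)^2=1\rangle,
\end{align*}
so that $\mathbf{F}^0$ is trivial. Our purpose is to give a simpler proof of
the main theorem of \cite{CP}.

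\begin{theorem}[I.\,Cheltsov, J.\,Park]
\label{theorem:main}
In terms of the generators $\tau_i$, a presentation of $\Gamma_X$ is
\begin{itemize}
\item $\mathbf{F}^5$ for $\nn=7$;
\item $\hat{\mathbf{F}}^3$ for $\nn=4$, $9$, $17$, $27$;
\item $\mathbf{F}^3$ for $\nn=20$;
\item $\mathbf{F}^2$ for $\nn=5$, $6$, $12$, $13$, $15$, $23$, $25$, $30$,
$31$, $33$, $36$, $38$, $40$, $41$, $42$, $44$, $58$, $61$, $68$, $76$;
\item $\mathbf{F}^1$ for $\nn=2$, $8$, $16$, $18$, $24$, $26$, $32$, $43$,
$45$, $46$, $47$, $48$, $54$, $56$, $60$, $65$, $69$, $74$, $79$;
\item $\mathbf{F}^0$ for the other fifty families.
\end{itemize}
\end{theorem}

The only earlier proof that we know is the one in Section~4 of \cite{CP}. It
rests on the classification of maximal centers in \cite{CPR}, on Kawamata's
theorem \cite{Ka}, and on the uniqueness of untwisting. The families are then
treated by several methods. Twelve need models of elliptic fibrations. The
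families $\nn=7$ and $20$ need, in addition, computations on singular $K3$
surfaces. Eight need a count of reducible fibers and a non-torsion criterion
for sections. The last four are handled by adapting Manin's argument for
cubic surfaces.

We use none of these tools. From \cite{CPR} we take only the list and the
construction of the generators. Each $\tau_i$ is attached to a singular point
$P_i$. For a mobile linear system, let $\mu_i$ be its weighted multiplicity at
$P_i$ minus its degree. The proof consists of three observations.
\begin{itemize}
\item The involution $\tau_i$ changes the sign of $\mu_i$.
\item If $\nn\notin\{4,9,17,27\}$, then B\'ezout's theorem shows that
$\mu_i>0$ forces $\mu_j<0$ for $j\ne i$. Hence $\Gamma_X$ is a free product.
\item If $\nn\in\{4,9,17,27\}$, then the involutions act on the vector
$(\mu_1,\mu_2,\mu_3)$ as the half-turns of a plane about three non-collinear
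points. These generate $\hat{\mathbf{F}}^3$.
\end{itemize}

Let us say which ideas are borrowed. The change of sign is the usual
untwisting computation, and the passage to a free product is Klein's
ping-pong argument. The principle that there are no relations if two centers
are never maximal together is Lemma~4.1 of \cite{CP}, where it is credited to
Pukhlikov. Several of our inequalities are obtained in Lemmas~4.2, 4.4, and
4.5 of \cite{CP} from fibers of elliptic fibrations, and the authors note that
one of these arguments also covers $\nn=5$. The existence of the relation in
$\hat{\mathbf{F}}^3$ is checked here just as in \cite{Ma} and \cite{CP}.
Intersecting with well chosen auxiliary divisors is in the spirit of the test
classes of \cite{CPR}. The weighted B\'ezout inequality is known, and sharper
local statements can be found in \cite{KOP}. What we add is the single
criterion of Proposition~\ref{proposition:free} for all the free products, the
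quintic and the sextic that replace the $K3$ surfaces, and the action by
half-turns.

Section~\ref{section:multiplicities} contains the facts on weighted
multiplicities. The free products are treated in Section~\ref{section:free},
and the remaining four families in Section~\ref{section:half-turns}. The
numerical data are collected in the Appendix.

\section{Weighted multiplicities.}
\label{section:multiplicities}

Let $x_1,\ldots,x_5$ be the coordinates, of degrees $1,a_2,\ldots,a_5$, and let
$F=0$ be the equation of $X$. A \emph{form} is a quasihomogeneous polynomial
of positive degree. The \emph{vertex} of a coordinate is the point where all
the other coordinates vanish, and $O_i$ is the vertex of $x_i$. Put $A=-K_X$.
Then $A$ is the class of $\mathcal{O}_X(1)$ and $A^3=d/(a_2a_3a_4a_5)$. The
group $\Cl(X)$ is generated by $A$, and every nonzero effective divisor is cut
out by a form (see \cite{Do} and \cite{CPR}).

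Every singular point of $X$ has type $\frac1r(1,a,r-a)$. Its \emph{Kawamata
blow up} is the weighted blow up with weights $\frac1r(1,a,r-a)$. The following
description of the generators is taken from \cite{CPR}; see in particular
Theorems~4.9 and 4.13 there, and also Section~4 of \cite{CP17}.

\begin{theorem}
\label{theorem:CPR}
The involutions $\tau_1,\ldots,\tau_\ell$ correspond to distinct singular
points $P_1,\ldots,P_\ell$, called the centers, and the following hold.
\begin{enumerate}
\item The map $\tau_i$ is not biregular, and it induces an isomorphism in
codimension one of the Kawamata blow up of $X$ at $P_i$.
\item We have $\ell=1$ and $\ell=0$, respectively, in the last two cases of
Theorem~\ref{theorem:main}. If $\nn\in\{4,9,17,27\}$, the centers are the three
points of $X$ with $x_1=x_2=x_3=0$. In the other families, the centers are all
the singular points of the types listed for $\nn$ in Table~\ref{table}.
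\item Suppose that $P_i$ is the vertex of a coordinate $u$ and that
$F=u^2v+u\gamma+\epsilon$, where $v$ is another coordinate and the forms
$\gamma$, $\epsilon$ do not involve $u$. Then $\tau_i$ is given by
$u\mapsto-u-\gamma/v$.
\end{enumerate}
\end{theorem}

There is nothing more to prove when $\ell\leqslant1$, so we assume that
$\ell\geqslant2$.

Let $P$ be a center of type $\frac1r(1,a,r-a)$, and put
$$
\delta_P=\frac{1}{ra(r-a)}.
$$
In all our cases there is a coordinate $u$ of degree $r$ that does not vanish
at $P$. The slice $u=1$ of the affine cone over $X$ is smooth, and its quotient
by $\ZZ_r$ is a neighborhood of $P$. A form of degree $n$ restricts to an
eigenfunction of character $n$ modulo $r$. Choose local coordinates on the
slice, at the point over $P$, that are eigenfunctions. Their characters add up
to $1$ modulo $r$, because $-K_X=\mathcal{O}_X(1)$. Hence the characters are
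$1$, $a$, $r-a$, and we take these integers as their \emph{weights}. For a form
$g$, let $\ord_Pg$ be the least weight of a monomial in its Taylor series. Then
$\ord_Pg\equiv\deg g\pmod r$. In particular,
\begin{equation}
\label{equation:small}
\ord_Pg\geqslant\deg g\quad
\text{if $\deg g<r$, or if $\deg g=r$ and $g(P)=0$.}
\end{equation}

Let $\pi\colon Y\to X$ be the Kawamata blow up at $P$, with exceptional divisor
$E$. Then $B=-K_Y$ has class $\pi^*A-\frac1rE$. The proper transform of the
divisor $g=0$ has class $(\deg g)\pi^*A-\frac1r(\ord_Pg)E$, so $\ord_P$ does not
depend on the choices made.

Let $\MM\subset|nA|$, $n>0$, be a \emph{mobile} linear system, that is, one
without fixed components. Let $\ord_P\MM$ be the order of its general member,
and put
$$
\mu_P(\MM)=\ord_P\MM-n.
$$
The proper transform of $\MM$ on $Y$ satisfies
\begin{equation}
\label{equation:class}
\MM_Y\sim_\QQ nB-\frac{\mu_P(\MM)}{r}E.
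\end{equation}
We abbreviate $\mu_{P_i}$ to $\mu_i$. The group $\Gamma_X$ acts on mobile linear
systems by proper transform. We fix a very ample system $\MM_0=|n_0A|$. It has
no base points, so $\mu_i(\MM_0)=-n_0<0$ for every $i$.

\begin{lemma}
\label{lemma:sign}
Let $\tau$ be the generator with center $P$. Then $\tau$ contracts a prime
divisor $D\sim cA$ to $P$. If $\MM\subset|nA|$ is mobile and
$\tau(\MM)\subset|n'A|$, then
$$
\mu_P(\tau(\MM))=-\mu_P(\MM),\qquad n'=n-\frac{c}{r}\,\mu_P(\MM).
$$
\end{lemma}

\begin{proof}
The induced map $\tau_Y$ of $Y$ is an isomorphism in codimension one. So it acts
on $\Cl(Y)\otimes\QQ=\QQ B\oplus\QQ E$ as a linear involution that fixes $B$. If
$\tau_Y(E)=E$, then $\tau$ is an isomorphism in codimension one of $X$. It then
acts on the anticanonical ring and is biregular, which is false. Thus
$D=\pi(\tau_Y(E))$ is a prime divisor, and $D\sim cA$ with $c>0$. In particular
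our linear involution is not the identity. Its eigenvalues are therefore $1$
and $-1$, which gives $\tau_Y(E)\sim_\QQ cB-E$. Since $\tau_Y(\MM_Y)$ is the
proper transform of $\tau(\MM)$, both formulas follow from
\eqref{equation:class}.
\end{proof}

\begin{lemma}
\label{lemma:Bezout}
Let $g_1$, $g_2$, $g_3$ be forms with finitely many common zeros on $X$. Then
$$
A^3\prod_{i=1}^3\deg g_i\geqslant\sum_{P}\delta_P\prod_{i=1}^3\ord_Pg_i,
$$
where $P$ runs over the centers.
\end{lemma}

\begin{proof}
After passing to powers, the forms define Cartier divisors. The left hand side
is the sum of their local intersection numbers, which are nonnegative. At a
center $P$, pull the divisors back by the map
$$
\CC^3\to\CC^3/\ZZ_r,\qquad(t_1,t_2,t_3)\mapsto(t_1,t_2^{a},t_3^{r-a}).
$$
This map has degree $1/\delta_P$, and only the origin lies over $P$. So the
local intersection number is multiplied by $1/\delta_P$. The pull back of $g_i$
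has ordinary multiplicity $\ord_Pg_i$ at the origin. Finally, at a smooth point
the local intersection number of divisors is at least the product of their
multiplicities (Corollary~12.4 in \cite{Fu}).
\end{proof}

Forms of large order are obtained by truncating a Taylor series.

\begin{lemma}
\label{lemma:truncation}
Suppose that a center $P$ is the vertex of a coordinate $u$ of degree $r$, and
that $F$ contains a monomial $u^mv$, where $v$ is another coordinate. Then the
three remaining coordinates are local coordinates on the slice $u=1$. There is
a form $v^*$ of degree $\deg v$ such that $v^*-v$ does not involve $v$, and
every monomial in the Taylor series of $v^*$ has degree at least $\deg v+r$. If
the three remaining coordinates have degrees less than $r$, then
$\ord_Pv^*\geqslant\deg v+r$.
\end{lemma}

\begin{proof}
By the implicit function theorem, $v$ is a power series in the three remaining
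coordinates. The degrees of its monomials are congruent to $\deg v$ modulo $r$.
Multiply each term of degree at most $\deg v$ by the power of $u$ that brings
its degree to $\deg v$, and subtract the results from $v$. This gives $v^*$. For
the last assertion, note that the weight of a local coordinate of degree less
than $r$ equals its degree.
\end{proof}

\section{Free products.}
\label{section:free}

In this section $\nn\notin\{4,9,17,27\}$, and we prove that
$\Gamma_X=\mathbf{F}^\ell$.

\begin{definition}
\label{definition:test}
Let $P$ and $Q$ be distinct centers. Forms $(f,h_1,h_2)$ are a \emph{test
triple} for $P$ and $Q$ if
\begin{itemize}
\item[(a)] they have finitely many common zeros on $X$;
\item[(b)] $\ord_Ph_i\geqslant\deg h_i$ and $\ord_Qh_i\geqslant\deg h_i$ for
$i=1,2$;
\item[(c)] there are positive integers $p\leqslant\ord_Pf$ and
$q\leqslant\ord_Qf$ such that
$$
p\,\delta_P+q\,\delta_Q=kA^3,\qquad\text{where $k=\deg f$.}
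$$
\end{itemize}
\end{definition}

\begin{proposition}
\label{proposition:free}
If every pair of centers has a test triple, then $\Gamma_X=\mathbf{F}^\ell$.
\end{proposition}

\begin{proof}
Let $(f,h_1,h_2)$ be a test triple for $P$ and $Q$, and let $g=0$ be a general
member of a mobile system $\MM\subset|nA|$. Then $f=g=0$ is a curve on $X$. By
(a), none of its components lies in $h_1=h_2=0$. So for general $\lambda\in\CC$
the form
$$
h=h_1^{\deg h_2}+\lambda h_2^{\deg h_1}
$$
vanishes on none of them. By (b), the orders of $h$ at $P$ and $Q$ are at least
$\deg h$. Apply Lemma~\ref{lemma:Bezout} to $f$, $g$, $h$ and divide by
$\deg h$. We obtain
$$
p\,\delta_P\ord_P\MM+q\,\delta_Q\ord_Q\MM\leqslant nkA^3
=n(p\,\delta_P+q\,\delta_Q).
$$
In other words, $p\,\delta_P\,\mu_P(\MM)+q\,\delta_Q\,\mu_Q(\MM)\leqslant0$.
Consequently, for every mobile $\MM$ and all $i\ne j$,
\begin{equation}
\label{equation:ping-pong}
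\mu_i(\MM)>0\ \Longrightarrow\ \mu_j(\MM)<0.
\end{equation}

Now take a word $\tau_{i_m}\cdots\tau_{i_1}$ with $m\geqslant1$ and
$i_t\ne i_{t+1}$, and put $\MM_t=\tau_{i_t}(\MM_{t-1})$. We have
$\mu_{i_1}(\MM_0)<0$. If $\mu_{i_t}(\MM_{t-1})<0$, then $\mu_{i_t}(\MM_t)>0$ by
Lemma~\ref{lemma:sign}, and for $t<m$ this gives $\mu_{i_{t+1}}(\MM_t)<0$ by
\eqref{equation:ping-pong}. By induction, $\mu_{i_m}(\MM_m)>0$. Hence
$\MM_m\ne\MM_0$, and the word is not the identity of $X$.
\end{proof}

It remains to write down the test triples. The equality in (c) is displayed for
every pair of centers in Table~\ref{table}, so we only check (a), (b), and the
bounds on the orders of $f$. Since $X$ is general, $F$ contains every monomial
of degree $d$.

\begin{lemma}
\label{lemma:first}
The two centers have a test triple when $\nn$ is one of $6$, $15$, $23$, $30$,
$40$, $41$, $42$, $44$, $61$, $68$, $76$.
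\end{lemma}

\begin{proof}
Take $(x_1,x_2,x_3)$ with $p=q=1$. Both centers have index greater than $a_3$,
so \eqref{equation:small} gives the required orders. Condition (a) holds because
$F$ contains $x_5^2$ or $x_4x_5^2$.
\end{proof}

\begin{lemma}
\label{lemma:second}
The centers $P=O_4$ and $Q=O_5$ have a test triple when $\nn$ is one of $5$,
$12$, $13$, $20$, $25$, $31$, $33$, $38$, $58$.
\end{lemma}

\begin{proof}
In these families $a_3<a_4<a_5$, and $F$ contains $x_4^2x_5$ and $x_5^2v$ for
some $v\in\{x_1,x_2,x_3\}$. Let $h_1$, $h_2$ be the other two of $x_1$, $x_2$,
$x_3$. Let $f=v^*$ be given by Lemma~\ref{lemma:truncation} at $Q$, and put
$k=\deg v$. Then $\ord_Qf\geqslant k+a_5$. Condition (b) and the bound
$\ord_Pf\geqslant k$ follow from \eqref{equation:small}. We take $p=k$ and
$q=k+a_5$. Since $k<a_4$, the difference $f-v$ is a polynomial in $h_1$, $h_2$.
So the common zeros of the triple are given by $x_1=x_2=x_3=0$, and they are
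finite in number because $F$ contains $x_4^2x_5$.
\end{proof}

\begin{lemma}
\label{lemma:third}
The centers $O_3$ and $O_5$ have a test triple when $\nn=20$ or $36$. The
centers $O_3$ and $O_4$ have one when $\nn=20$.
\end{lemma}

\begin{proof}
The degrees of the coordinates are $(1,1,3,4,5)$ or $(1,1,4,6,7)$, and $F$
contains $x_3^3x_4$ and $x_3x_5^2$.

Let $P=O_3$ and $Q=O_5$. Take $(x_1,x_2,x_4^*)$ with $p=q=1$, where $x_4^*$ is
given by Lemma~\ref{lemma:truncation} at $P$. The only bound not covered by
\eqref{equation:small} is $\ord_Px_4^*\geqslant a_4$. If it fails, then
$\ord_Px_4^*=a_4-a_3$ by the congruence modulo $a_3$. The local coordinates
$x_1$, $x_2$, $x_5$ at $P$ have weights $1$, $1$, $a_5-a_3$. So a monomial of
weight $a_4-a_3$ involves only $x_1$, $x_2$ and has degree $a_4-a_3$. No such
monomial occurs in the series of $x_4^*$, and the bound follows. For degree
reasons $x_4^*\equiv x_4$ modulo $(x_1,x_2)$. Thus (a) holds because $F$
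contains $x_3x_5^2$.

Now let $\nn=20$, $P=O_3$, and $Q=O_4$. Since $F$ contains $x_4^2x_5$,
Lemma~\ref{lemma:truncation} gives a quintic $x_5^*$ with
$\ord_Qx_5^*\geqslant9$. Also $\ord_Px_5^*\geqslant2$, because this order is
congruent to $5$ modulo $3$. Take $(x_5^*,x_1,x_2)$ with $p=2$ and $q=9$.
Condition (b) follows from \eqref{equation:small}. For degree reasons
$x_5^*\equiv x_5$ modulo $(x_1,x_2)$. Thus (a) holds because $F$ contains
$x_3^3x_4$.
\end{proof}

\begin{lemma}
\label{lemma:fourth}
Every pair of centers has a test triple when $\nn=7$.
\end{lemma}

\begin{proof}
Here $X\subset\PP(1,1,2,2,3)$ has degree $8$, and
$$
F(0,0,x_3,x_4,x_5)=x_5^2L(x_3,x_4)+R(x_3,x_4),
$$
where $L$ is linear and $R$ is a binary quartic. By generality, $R$ has four
distinct roots, none of which is a root of $L$. The centers are $O_5$ and the
four points $x_1=x_2=x_5=R=0$. A linear change of $x_3$, $x_4$ moves any two of
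these four points to $O_3$ and $O_4$, and we can rescale so that $L=x_3-x_4$.
Then $R(1,0)=R(0,1)=0$ and $R(1,1)\ne0$.

For $P=O_3$ and $Q=O_5$, take $(x_1,x_2,x_4)$ with $p=q=1$. The orders are given
by \eqref{equation:small}. Condition (a) holds because $F$ contains $x_3x_5^2$.

Let $P=O_3$ and $Q=O_4$. In each monomial of $F$, replace the factor
$x_3^ix_4^j$ by $x_3^{\lceil m/2\rceil}x_4^{\lfloor m/2\rfloor}$, where $m=i+j$.
Call the resulting form $G$. Since $x_3\equiv x_4$ modulo $L$, we have
$$
F=Lf+G
$$
for a sextic $f$. Consider a monomial of $G$ that has exponent $e$ in $x_5$ and
total exponent $m$ in $x_3$, $x_4$. Then $3e+2m\leqslant8$. Moreover
$(e,m)\ne(2,1)$, because the two terms of $x_5^2L$ cancel in $G$. Hence
$e+\lceil m/2\rceil\leqslant2$. At both $P$ and $Q$, the forms $x_1$, $x_2$,
$x_5$ have order at least $1$, and $x_3x_4$ has order at least $2$. So the order
of our monomial at either point is at least
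$$
(8-3e-2m)+e+2\lfloor m/2\rfloor=8-2e-2\lceil m/2\rceil\geqslant4.
$$
On $X$ we have $Lf=-G$, and $L$ vanishes at neither point. Therefore $f$ has
order at least $4$ at $P$ and at $Q$.

Take $(f,x_1,x_2)$ with $p=q=4$. Condition (b) follows from
\eqref{equation:small}. Modulo $(x_1,x_2)$, the form $G$ is $R(1,1)x_3^2x_4^2$,
and $f$ is the sum of $x_5^2$ and a cubic in $x_3$, $x_4$. These two forms have
finitely many common zeros in $\PP(2,2,3)$, which gives (a).
\end{proof}

The four lemmas cover every pair of centers. By
Proposition~\ref{proposition:free}, Theorem~\ref{theorem:main} holds for
$\nn\notin\{4,9,17,27\}$.

\section{Three half-turns.}
\label{section:half-turns}

In this section $\nn\in\{4,9,17,27\}$. The tuple $(a_2,a_3,a_4,a_5)$ is
$(1,1,2,2)$, $(1,2,3,3)$, $(1,3,4,4)$, or $(2,3,5,5)$. In each case
$a_4=a_5=r>a_3$ and $d=3r$. The centers $P_1$, $P_2$, $P_3$ have index $r$, and
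they are the three distinct roots of the binary cubic $F(0,0,0,x_4,x_5)$.

Fix $i$. Replace $x_4$, $x_5$ by linear combinations $u$, $v$ so that $P_i$ is
the vertex of $u$. Then $F$ is quadratic in $u$, and the coefficient of $u^2$ is
a nonzero multiple of $v$ plus a form in $x_1$, $x_2$, $x_3$. Taking this
coefficient as the new $v$, we get
\begin{equation}
\label{equation:quadratic}
F=u^2v+u\gamma+\epsilon,\qquad\tau_i\colon u\mapsto-u-\gamma/v,
\end{equation}
where $\gamma$ and $\epsilon$ do not involve $u$.

\begin{lemma}
\label{lemma:relation}
The relation $(\tau_1\tau_2\tau_3)^2=1$ holds in $\Gamma_X$.
\end{lemma}

\begin{proof}
Put $x_1=1$ and regard $F=0$ as a plane cubic $C$ over $K=\CC(x_2,x_3)$. Its
function field is $\CC(X)$. Its affine part is smooth, since $X$ is smooth where
$x_1\ne0$. The line at infinity meets $C$ in three distinct points, which we
identify with $P_1$, $P_2$, $P_3$. So $C$ is smooth. By
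\eqref{equation:quadratic}, the involution $\tau_i$ exchanges the two residual
points of $C$ on each line through $P_i$. Over $\overline{K}$, with a flex as the
origin, it is the map $z\mapsto-P_i-z$. A product of three such maps has the form
$z\mapsto z_0-z$, and so its square is the identity.
\end{proof}

\begin{lemma}
\label{lemma:half-turn}
Let $\MM$ be mobile, and put $s=\mu_1(\MM)+\mu_2(\MM)+\mu_3(\MM)$. Then
$$
\mu_i(\tau_i(\MM))=-\mu_i(\MM),\qquad
\mu_j(\tau_i(\MM))=s-\mu_j(\MM)\quad\text{for $j\ne i$.}
$$
In particular, $s$ is invariant under $\Gamma_X$.
\end{lemma}

\begin{proof}
The first formula is in Lemma~\ref{lemma:sign}. By \eqref{equation:quadratic},
the map $\tau_i$ is an automorphism of the open set $v\ne0$. Hence the divisor
$D$ of Lemma~\ref{lemma:sign} lies in $v=0$, and its equation divides $v$ in the
coordinate ring of $X$. This ring agrees with the polynomial ring in degrees
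less than $d$, so the equation of $D$ is $v$ itself. Thus $c=r$. If
$\MM\subset|nA|$, it follows that $\tau_i(\MM)$ has degree $n-\mu_i(\MM)$.

Let $\{i,j,k\}=\{1,2,3\}$. The points $P_j$ and $P_k$ are the two roots of
$u^2+u\gamma+\epsilon$ on the line $x_1=x_2=x_3=0$, $v=1$. So $\tau_i$ acts on
the slice $v=1$ as a $\ZZ_r$-equivariant automorphism that exchanges them.
Therefore $\ord_{P_j}\tau_i(\MM)=\ord_{P_k}\MM$, and
$$
\mu_j(\tau_i(\MM))=\ord_{P_k}\MM-n+\mu_i(\MM)=\mu_k(\MM)+\mu_i(\MM)
=s-\mu_j(\MM).\qedhere
$$
\end{proof}

By Lemma~\ref{lemma:relation}, there is a surjection
$\hat{\mathbf{F}}^3\to\Gamma_X$. Let us show that it is injective. In
$\hat{\mathbf{F}}^3$, put $\alpha=\tau_2\tau_1$ and $\beta=\tau_2\tau_3$. The
relation $\tau_1\tau_2\tau_3=\tau_3\tau_2\tau_1$ says that $\alpha$ and $\beta$
commute, and conjugation by $\tau_2$ inverts both. So every element of
$\hat{\mathbf{F}}^3$ is $\alpha^i\beta^j$ or $\alpha^i\beta^j\tau_2$ for some
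$i,j\in\ZZ$.

Write $\mu=(\mu_1,\mu_2,\mu_3)$. By Lemma~\ref{lemma:half-turn}, the element
$\alpha$ adds $s(1,-1,0)$ to $\mu$, and $\beta$ adds $s(0,-1,1)$. For the system
$\MM_0$ we have $\mu=-n_0(1,1,1)$ and $s=-3n_0$. Hence
\begin{align*}
\mu\big(\alpha^i\beta^j(\MM_0)\big)&=-n_0\,(1+3i,\ 1-3i-3j,\ 1+3j),\\
\mu\big(\alpha^i\beta^j\tau_2(\MM_0)\big)&=-n_0\,(2+3i,\ -1-3i-3j,\ 2+3j).
\end{align*}
The first vector equals $\mu(\MM_0)$ only for $i=j=0$, and the second never
does. Thus no nontrivial element of $\hat{\mathbf{F}}^3$ fixes $\MM_0$. We
conclude that $\Gamma_X=\hat{\mathbf{F}}^3$, and Theorem~\ref{theorem:main} is
proved.

\begin{remark}
Apart from Theorem~\ref{theorem:CPR}, the generality of $X$ was used only for
the presence in $F$ of the monomials named above, and for the distinctness of
the roots of the binary forms in Lemma~\ref{lemma:fourth} and in this section.
These are Zariski open conditions.
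\end{remark}

\section{Appendix.}
\label{section:appendix}

The table has one row for each kind of pair of centers in
Section~\ref{section:free}. The degrees and the singularity types are those of
the list in \cite{IF}. The four blocks correspond to
Lemmas~\ref{lemma:first}, \ref{lemma:second}, \ref{lemma:third}, and
\ref{lemma:fourth}. In the last column the fractions on the left are not
reduced, so their numerators are $p$, $q$ and their denominators are
$1/\delta_P$, $1/\delta_Q$.

{\small
\renewcommand{\arraystretch}{1.4}
\begin{longtable}{|c|c|c|c|c|c|}
\caption{Pairs of centers.\label{table}}\\
\hline
$\nn$ & $d$ & $a_2,a_3,a_4,a_5$ & $P$ & $Q$ & $p\,\delta_P+q\,\delta_Q=k\cdot A^3$\\
\hline\hline
\endfirsthead
\hline
$\nn$ & $d$ & $a_2,a_3,a_4,a_5$ & $P$ & $Q$ & $p\,\delta_P+q\,\delta_Q=k\cdot A^3$\\
\hline\hline
\endhead
\hline
\endfoot
6 & 8 & $1,1,2,4$ & \ty{2}{1}{1} & \ty{2}{1}{1} & $\frac12+\frac12=1\cdot1$\\
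15 & 12 & $1,2,3,6$ & \ty{3}{1}{2} & \ty{3}{1}{2} & $\frac16+\frac16=1\cdot\frac13$\\
23 & 14 & $2,3,4,5$ & \ty{4}{1}{3} & \ty{5}{2}{3} & $\frac1{12}+\frac1{30}=1\cdot\frac7{60}$\\
30 & 16 & $1,3,4,8$ & \ty{4}{1}{3} & \ty{4}{1}{3} & $\frac1{12}+\frac1{12}=1\cdot\frac16$\\
40 & 19 & $3,4,5,7$ & \ty{5}{2}{3} & \ty{7}{3}{4} & $\frac1{30}+\frac1{84}=1\cdot\frac{19}{420}$\\
41 & 20 & $1,4,5,10$ & \ty{5}{1}{4} & \ty{5}{1}{4} & $\frac1{20}+\frac1{20}=1\cdot\frac1{10}$\\
42 & 20 & $2,3,5,10$ & \ty{5}{2}{3} & \ty{5}{2}{3} & $\frac1{30}+\frac1{30}=1\cdot\frac1{15}$\\
44 & 20 & $2,5,6,7$ & \ty{6}{1}{5} & \ty{7}{2}{5} & $\frac1{30}+\frac1{70}=1\cdot\frac1{21}$\\
61 & 25 & $4,5,7,9$ & \ty{7}{2}{5} & \ty{9}{4}{5} & $\frac1{70}+\frac1{180}=1\cdot\frac5{252}$\\
68 & 28 & $3,4,7,14$ & \ty{7}{3}{4} & \ty{7}{3}{4} & $\frac1{84}+\frac1{84}=1\cdot\frac1{42}$\\
76 & 30 & $5,6,8,11$ & \ty{8}{3}{5} & \ty{11}{5}{6} & $\frac1{120}+\frac1{330}=1\cdot\frac1{88}$\\
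\hline
5 & 7 & $1,1,2,3$ & \ty{2}{1}{1} & \ty{3}{1}{2} & $\frac12+\frac46=1\cdot\frac76$\\
12 & 10 & $1,2,3,4$ & \ty{3}{1}{2} & \ty{4}{1}{3} & $\frac26+\frac6{12}=2\cdot\frac5{12}$\\
13 & 11 & $1,2,3,5$ & \ty{3}{1}{2} & \ty{5}{2}{3} & $\frac16+\frac6{30}=1\cdot\frac{11}{30}$\\
20 & 13 & $1,3,4,5$ & \ty{4}{1}{3} & \ty{5}{1}{4} & $\frac3{12}+\frac8{20}=3\cdot\frac{13}{60}$\\
25 & 15 & $1,3,4,7$ & \ty{4}{1}{3} & \ty{7}{3}{4} & $\frac1{12}+\frac8{84}=1\cdot\frac5{28}$\\
31 & 16 & $1,4,5,6$ & \ty{5}{1}{4} & \ty{6}{1}{5} & $\frac4{20}+\frac{10}{30}=4\cdot\frac2{15}$\\
33 & 17 & $2,3,5,7$ & \ty{5}{2}{3} & \ty{7}{2}{5} & $\frac3{30}+\frac{10}{70}=3\cdot\frac{17}{210}$\\
38 & 18 & $2,3,5,8$ & \ty{5}{2}{3} & \ty{8}{3}{5} & $\frac2{30}+\frac{10}{120}=2\cdot\frac3{40}$\\
58 & 24 & $3,4,7,10$ & \ty{7}{3}{4} & \ty{10}{3}{7} & $\frac4{84}+\frac{14}{210}=4\cdot\frac1{35}$\\
\hline
20 & 13 & $1,3,4,5$ & \ty{3}{1}{2} & \ty{5}{1}{4} & $\frac16+\frac1{20}=1\cdot\frac{13}{60}$\\
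36 & 18 & $1,4,6,7$ & \ty{4}{1}{3} & \ty{7}{1}{6} & $\frac1{12}+\frac1{42}=1\cdot\frac3{28}$\\
20 & 13 & $1,3,4,5$ & \ty{3}{1}{2} & \ty{4}{1}{3} & $\frac26+\frac9{12}=5\cdot\frac{13}{60}$\\
\hline
7 & 8 & $1,2,2,3$ & \ty{2}{1}{1} & \ty{3}{1}{2} & $\frac12+\frac16=1\cdot\frac23$\\
7 & 8 & $1,2,2,3$ & \ty{2}{1}{1} & \ty{2}{1}{1} & $\frac42+\frac42=6\cdot\frac23$\\
\end{longtable}}

\end{document}
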